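\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\renewcommand{\epsilon}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]

\begin{document}

\title[A pointwise inequality via the binomial series]{The pointwise inequality for fractional laplacians via the binomial series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
C\'ordoba and Mart\'inez proved a pointwise convexity inequality for the fractional powers of the Laplace-Beltrami operator of a compact manifold. We derive it from the second derivative test and the signs of the Taylor coefficients of $(1-r)^s$. The proof needs no heat kernel, integral representation or extension problem, and it treats all exponents $0<\alpha\leq2$ and all convex $\mathcal{C}^1$ functions at once. The companion inequality for Dirichlet-Neumann operators follows in a few lines.
\end{abstract}
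\maketitle

\section{Introduction}

The subject of this note is the inequality
\begin{equation}\label{ineq}
\Lambda^{\alpha}(\phi(f))(x)\leq\phi'(f(x))\,\Lambda^{\alpha}f(x),
\end{equation}
in which $\phi$ is convex, $0<\alpha\leq 2$ and $\Lambda^\alpha=(-\Delta)^{\alpha/2}$. It yields decay estimates for transport equations with fractional diffusion \cite{CC}, and it enters the energy estimates for the Muskat problem \cite{CCF}. In $\mathbb{R}^n$, A. C\'ordoba and D. C\'ordoba \cite{CC2} obtained it from the explicit kernel of $\Lambda^\alpha$ and the fact that $\phi$ lies above its tangent lines. A general manifold offers no explicit kernel, and the proofs known to us make up for this in one of two ways.

\subsection{Heat kernels}

C\'ordoba and Mart\'inez \cite{CM} established \eqref{ineq} on compact manifolds by applying Jensen's inequality to the kernel of $e^{-t\Lambda^\alpha}$. Most of their work goes into the positivity of that kernel, for which they use the heat equation, Bochner's subordination, bounds for eigenfunctions and Weyl's law.

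The simplest argument we know of is that of Constantin and Ignatova \cite{CI}. It is written for Euclidean domains and $\phi\in\mathcal{C}^2$, but it carries over to manifolds. For $\alpha<2$ they represent $\Lambda^\alpha$ as a multiple of $\int_0^\infty(I-e^{t\Delta})t^{-1-\alpha/2}dt$, truncate the integral at $t=0$, and combine the tangent line inequality with the positivity of the heat kernel.

\subsection{Extension problems}

Caffarelli and Sire \cite{CS} view $\Lambda^\alpha$ as the Dirichlet-Neumann map of a degenerate elliptic equation in one more variable, as in \cite{ST}, and conclude with a Hopf lemma for that equation. From the same extension, Caselli and Gennaioli \cite{CG} have recently computed the exact remainder in \eqref{ineq}.

\medskip

Both approaches require solving an equation in an additional variable, proving a maximum principle for it, and recovering $\Lambda^\alpha$ from its solutions. We stay on the manifold and expand $(I-R)^{\alpha/2}$ in powers of the single operator $R=(I-\epsilon\Delta)^{-1}$. The resulting series converges in norm, the only maximum principle needed is the second derivative test, and $\phi$ is never differentiated twice. The hypothesis $\alpha\leq2$ enters as the sign of a binomial coefficient. Section \ref{credit} records the origin of each ingredient.

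\section{Statement of results}

Let $(M,g)$ be a compact Riemannian manifold without boundary. All functions are real valued. Choose an orthonormal basis $\{e_k\}$ of $L^2(M)$ with $-\Delta_ge_k=\lambda_ke_k$ and $0=\lambda_0\leq\lambda_1\leq\cdots$, and put
\[\Lambda_g^\alpha v=\sum_k\lambda_k^{\alpha/2}\langle v,e_k\rangle e_k.\]
We take for granted one textbook fact, which is already needed to give $\Lambda_g^\alpha f$ a value at a point (see \cite[Chapters 4 and 5]{T}): \emph{the norms
\begin{equation}\label{norms}
\|v\|_m^2=\sum_k(1+\lambda_k)^{2m}\langle v,e_k\rangle^2,\qquad m=0,1,2,\dots,
\end{equation}
are all finite exactly when $v$ is smooth, and they define the topology of $\mathcal{C}^\infty(M)$.} Thus $\Lambda_g^\alpha$ preserves $\mathcal{C}^\infty(M)$, and for $v\in L^2(M)$ the series above is the distribution $\eta\mapsto\langle v,\Lambda_g^\alpha\eta\rangle$.

\begin{theorem}[C\'ordoba-Mart\'inez]\label{one}
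Let $0<\alpha\leq2$, let $\phi\in\mathcal{C}^1(\mathbb{R})$ be convex and let $f\in\mathcal{C}^\infty(M)$. Then
\[\Lambda_g^\alpha(\phi(f))\leq\phi'(f)\,\Lambda_g^\alpha f\qquad\text{on }M.\]
\end{theorem}

When $\phi$ is smooth, so are both sides. When $\phi$ is only $\mathcal{C}^1$, the left side may be unbounded, as happens on the circle with $\alpha=2$, $f(x)=\sin x$ and $\phi(r)=|r|^{3/2}$. We therefore specify what is proved. The inequality holds:
\begin{enumerate}
\item[(a)] in the sense of distributions, hence pointwise on any open set where the left side is continuous;
\item[(b)] at every $x\in M$, if the left side is read as the upper limit, as $\epsilon\to0$, of the values at $x$ of the continuous functions obtained by replacing $\lambda_k$ with $\lambda_k/(1+\epsilon\lambda_k)$ in its definition.
\end{enumerate}

Next, let $\Omega\subset\mathbb{R}^n$ be a bounded domain with $\mathcal{C}^2$ boundary and exterior normal $\nu$. Write $Ef$ for the harmonic extension of $f\in\mathcal{C}(\partial\Omega)$, and $\mathcal{D}f=\partial_\nu Ef$ for the Dirichlet-Neumann operator.

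\begin{theorem}\label{two}
If $\phi\in\mathcal{C}^1(\mathbb{R})$ is convex, then
\[\mathcal{D}(\phi(f))(x)\leq\phi'(f(x))\,\mathcal{D}f(x)\]
at each $x\in\partial\Omega$ where both normal derivatives exist.
\end{theorem}

The second theorem of \cite{CM} is the case of smooth $f$ and $\phi(r)=r^{2m}/2m$, in which the derivatives exist everywhere. That their argument extends beyond powers was observed in \cite{CS}.

\section{Proof of theorem \ref{one}}

Fix $\epsilon>0$, and let $R$ be the contraction of $L^2(M)$ given by $Re_k=(1+\epsilon\lambda_k)^{-1}e_k$. If $h$ is smooth, then $u=Rh$ is smooth by \eqref{norms} and satisfies $u=h+\epsilon\Delta_gu$. Since $\Delta_gu\geq0$ at a minimum of $u$ and $\Delta_gu\leq0$ at a maximum,
\begin{equation}\label{mp}
\min h\leq Rh\leq\max h.
\end{equation}
By uniform approximation, $R$ maps $\mathcal{C}(M)$ into itself and \eqref{mp} holds for every continuous $h$.

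Put $s=\alpha/2$. Because $0<s\leq1$, the binomial series reads
\[(1-r)^s=1-\sum_{j\geq1}a_jr^j,\qquad a_j=\frac sj\prod_{i=1}^{j-1}\Big(1-\frac si\Big)\geq0.\]
Letting $r\uparrow1$ gives $\sum a_j=1$, so that $(1-r)^s=\sum a_j(1-r^j)$ on $[0,1]$. Hence the series
\[A_\epsilon=\epsilon^{-s}\sum_{j\geq1}a_j(I-R^j)\]
converges in operator norm on both $L^2(M)$ and $\mathcal{C}(M)$, and
\begin{equation}\label{mult}
A_\epsilon e_k=\epsilon^{-s}\Big(1-\frac1{1+\epsilon\lambda_k}\Big)^se_k=\Big(\frac{\lambda_k}{1+\epsilon\lambda_k}\Big)^se_k.
\end{equation}

Now fix $x\in M$. By convexity, the continuous function $h=\phi(f)-\phi'(f(x))f$ attains its minimum at $x$. Iterating \eqref{mp} gives $R^jh(x)\geq h(x)$ for every $j$, and so $A_\epsilon h(x)\leq0$. In other words,
\begin{equation}\label{approx}
A_\epsilon(\phi(f))(x)\leq\phi'(f(x))\,A_\epsilon f(x).
\end{equation}

Finally, let $\epsilon\to0$. The multipliers in \eqref{mult} increase to $\lambda_k^s$, so dominated convergence in \eqref{norms} shows that $A_\epsilon\eta\to\Lambda_g^\alpha\eta$ uniformly for every smooth $\eta$. The right side of \eqref{approx} therefore tends uniformly to $\phi'(f)\Lambda_g^\alpha f$, which proves (b). Integrating \eqref{approx} against a smooth $\eta\geq0$ and using the symmetry of $A_\epsilon$, we obtain in the limit
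\[\langle\phi(f),\Lambda_g^\alpha\eta\rangle\leq\langle\phi'(f)\Lambda_g^\alpha f,\eta\rangle,\]
which is (a). \qed

\medskip

\noindent\emph{Remark.} One may also read the left side of the theorem as the sum of its eigenfunction series, at any point $x$ where that series converges. This too follows from \eqref{approx}. Call the terms of the series $b_k$, choose $N$ so that $\|\cdot\|_N$ controls the supremum norm, and apply $R^N$ to \eqref{approx}. This gives
\[\sum_k(1+\epsilon\lambda_k)^{-N-s}b_k\leq R^N\big(\phi'(f)A_\epsilon f\big)(x).\]
As $\epsilon\to0$, the left side tends to $\sum b_k$ by Abel's test. The right side tends to $\phi'(f(x))\Lambda_g^\alpha f(x)$, because $R^N$ is a contraction of $\mathcal{C}(M)$ that tends to the identity on the dense subspace $\mathcal{C}^\infty(M)$.

\section{Proof of theorem \ref{two}}

The function $h=\phi(f)-\phi'(f(x))f$ attains its minimum over $\partial\Omega$ at $x$. By the weak maximum principle, $Eh\geq h(x)$ throughout $\Omega$. Therefore
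\[\mathcal{D}(\phi(f))(x)-\phi'(f(x))\,\mathcal{D}f(x)=\lim_{t\downarrow0}\frac{h(x)-Eh(x-t\nu)}{t}\leq0.\]
This proves the theorem, with no appeal to Hopf's lemma. \qed

\medskip

The same proof covers bounded data on an unbounded domain, with $E$ given by harmonic measure, provided that $\phi(0)\leq0$. This includes the powers considered in \cite{CM}. Indeed, convexity gives $h(x)\leq\phi(0)\leq0$, and since $E$ is positive and $E1\leq1$ we still have $Eh\geq h(x)E1\geq h(x)$.

\section{Acknowledgments}\label{credit}

The ingredients of the proof are classical. The use of the tangent line comes from \cite{CC2}. The plan of proving the inequality for bounded approximations and then passing to the limit appears in \cite{CI}, which is the closest earlier work. The bound \eqref{mp} is a standard step in the theory of Markov generators \cite[Chapter 4]{EK}, and $\epsilon^{-1}(I-R)$ is the Yosida approximation of $-\Delta_g$. The binomial series for $(I-T)^s$, with $T$ a contraction, is studied by Derriennic and Lin \cite{DL}. Westphal \cite{W} and Lanford and Robinson \cite{LR} recover fractional powers of the generator of a semigroup $T_t$ as limits of $t^{-s}(I-T_t)^s$, and $A_\epsilon$ is the analogue of this expression with a resolvent in place of the semigroup. The contribution of this note is only to combine these ideas into a proof of theorem \ref{one}, which we have not seen done elsewhere.

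\end{document}
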